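\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}

\title{A $4$--manifold containing every Seifert homology sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Seifert fibred integral homology $3$--sphere, with any number of singular fibres, embeds smoothly in the closed $4$--manifold $(S^1\times S^3)\cs2\CP\cs2\CPbar$.
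The same manifold contains all connected sums of lens spaces with cyclic first homology and all multiples of the Poincar\'e sphere.
The embeddings are non-separating, and so escape the obstructions coming from intersection forms of fillings.
In contrast, no closed $4$--manifold contains all Seifert fibred rational homology spheres.
\end{abstract}

\maketitle

\section{Introduction}\label{ch:intro}

Every closed orientable $3$--manifold embeds in some closed $4$--manifold, and it is natural to ask whether a single $4$--manifold can serve for all of them.
Kawauchi~\cite{Kawauchi} proved that it cannot.
His argument uses signature invariants of $3$--manifolds with large first homology, and it applies to topological embeddings.
It has no force for integral homology spheres, all of which embed locally flatly in~$S^4$ by Freedman's theorem~\cite{Freedman}.
Whether one closed $4$--manifold contains all homology spheres \emph{smoothly} is therefore a question about smooth structures.

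Several results point to a negative answer.
Aceto, Golla and Larson~\cite{AGL} used the $10/8$--theorem to show that no fixed connected sum of copies of $S^2\times S^2$ contains all Brieskorn spheres.
Behrens and Golla~\cite[Section~6.2]{BG} showed with twisted correction terms that, if $P$ is the Poincar\'e sphere and $Y$ is any $3$--manifold, then $Y\cs nP$ is not a separating hypersurface of a closed definite $4$--manifold once $|n|$ is large.
The recent bounds of Daemi, Liu and Miller Eismeier~\cite{DLM} on Fr{\o}yshov's invariant~$q_3$ imply that no closed simply connected $4$--manifold contains all homology spheres.
In each case the hypersurface separates, and so has a filling whose intersection form is controlled by that of the ambient manifold.
In this paper we show that non-separating hypersurfaces behave very differently.

\subsection{The main results}
For $m\ge0$ let
\[
X_m=(S^1\times S^3)\cs m\CP\cs m\CPbar .
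\]

\begin{theorem}\label{T:main}
Every Seifert fibred integral homology sphere embeds smoothly in~$X_2$.
\end{theorem}

There is no restriction on the number of singular fibres or on their multiplicities.
In fact the theorem holds for every homology sphere obtained by integral surgery on a knot in a connected sum of lens spaces (Theorem~\ref{T:knot in lens sum}).
For general Seifert spaces the size of the ambient manifold depends only on how far the multiplicities are from being coprime.

\begin{theorem}\label{T:general Seifert}
Let $Y$ be a closed orientable Seifert fibred space over any surface.
If the multiplicities of its singular fibres can be divided into $r$ families, each consisting of pairwise coprime integers, then $Y$ embeds smoothly in~$X_{r+2}$.
\end{theorem}

A simpler construction deals with the family considered by Behrens and Golla.

\begin{theorem}\label{T:multiples}
For any closed oriented $3$--manifolds $Y$ and $P$ there is an $m$ such that $Y\cs nP$ embeds smoothly in~$X_m$ for all $n\in\Z$.
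If $P$ is the Poincar\'e sphere, then every $nP$ embeds smoothly in~$X_1$.
\end{theorem}

The proofs occupy Sections~\ref{ch:review}, \ref{ch:invariant} and~\ref{ch:lens}.
There are two ingredients.
The first is that a connected sum of lens spaces of coprime orders has a self-diffeomorphism for which the orbit of a single loop normally generates the fundamental group, however many summands there are.
One surgery therefore turns its mapping torus into a $4$--manifold with infinite cyclic fundamental group.
This observation is, as far as we know, new.
The second is that one stabilisation makes this $4$--manifold standard, because the same summand $\CP\cs\CPbar$ can be used over and over again to remove the lens spaces one at a time.
The local move needed for this is the description of torus surgeries by surgeries on loops, see Iwase~\cite{Iwase} and Baykur and Sunukjian~\cite{BS}.
Simplifying a $4$--manifold by such moves and the Euclidean algorithm goes back to Pao~\cite{Pao}.

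In Section~\ref{ch:obstructions} we show that there is not much room for improvement.

\begin{theorem}\label{T:obstructions}
Let $X$ be a closed oriented smooth $4$--manifold.
\begin{enumerate}[(i)]
\item If $b_1(X)\le1$ and $X$ contains every Seifert fibred integral homology sphere, then $X$ is indefinite.
\item If $X$ contains every Seifert fibred rational homology sphere with $n+1$ singular fibres, then $\dim H_2(X;\F)\ge n$.
\end{enumerate}
\end{theorem}

Thus no closed $4$--manifold contains all Seifert fibred rational homology spheres, and the linear dependence on~$r$ in Theorem~\ref{T:general Seifert} is necessary.
The two parts adapt arguments of Levine and Ruberman~\cite{LR} and of Kawauchi~\cite{Kawauchi}, respectively.

We do not settle whether some closed $4$--manifold contains \emph{all} integral homology spheres.
Section~\ref{ch:applications} gives further applications and explains where our method stops.

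\subsection{Notation and terminology}
Unless stated otherwise, manifolds are smooth, compact, connected and oriented, and embeddings are smooth.
The letters $Y$, $M$ and~$P$ denote closed $3$--manifolds, and $nY$ is the connected sum of $|n|$ copies of~$Y$, with the orientation reversed if $n<0$.
We abbreviate $\CP\cs\CPbar$ to~$S$, so that $X_m=(S^1\times S^3)\cs mS$.
A \emph{cross-section} of a closed $4$--manifold is a connected, non-separating, closed hypersurface.
Lens spaces have finite non-trivial fundamental group, and $S^3$ counts as the empty connected sum of lens spaces.
The mapping torus of a diffeomorphism $\varphi$ of~$M$ is denoted by $N(M,\varphi)$.

\section{Review of surgery on loops}\label{ch:review}

The basic reference for this section is~\cite[Section~5.2]{GS}.

\subsection{Framed loops}
An embedded loop $\gamma$ in the interior of a $4$--manifold~$V$ has two framings up to homotopy.
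Given one of them, we write $V_\gamma$ for the result of replacing a tubular neighbourhood $S^1\times B^3$ of $\gamma$ by $D^2\times S^2$.
We will use the following standard facts.
\begin{enumerate}[(S1)]
\item The group $\pi_1(V_\gamma)$ is the quotient of $\pi_1(V)$ by the normal closure of~$\gamma$.
\item Freely homotopic loops are isotopic. So if $\gamma'$ is homotopic to~$\gamma$, then for each framing of $\gamma$ there is a framing of~$\gamma'$ with $V_\gamma\cong V_{\gamma'}$.
\item If $\gamma$ is null-homotopic, then its two framings give $V\cs(S^2\times S^2)$ and $V\cs S$. Moreover, $(S^2\times S^2)\cs S\cong 2S$.
\item Spin structures on $V$ and on the exterior of~$\gamma$ correspond bijectively. Each of them extends over $V_\gamma$ for exactly one framing. Two spin structures select the same framing if and only if their difference in $H^1(V;\F)$ vanishes on~$\gamma$.
\end{enumerate}

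\begin{lemma}\label{l:parity}
Let $V$ be a closed $4$--manifold with $\pi_1(V)\cong\Z$ and let $\gamma\subset V$ be a null-homotopic framed loop.
If $V_\gamma$ is not spin, then $V_\gamma\cong V\cs S$.
\end{lemma}

\begin{proof}
By (S3) we may assume that $V_\gamma\cong V\cs(S^2\times S^2)$, so that $V$ is not spin.
Since $H_1(V)$ is torsion-free, $w_2(V)$ is non-zero on an integral homology class.
Since $\pi_1(V)$ is free, this class is represented by an immersed sphere.
Sweeping a small loop across the sphere gives an isotopy of the loop which interchanges its two framings; this is the proof of~\cite[Proposition~5.2.4]{GS}.
Hence both framings of~$\gamma$ give the same manifold.
\end{proof}

\subsection{Dehn surgery}
Let $K$ be a framed knot in the interior of a $3$--manifold~$Y$, which for the moment may have boundary.
Let $Y'$ be the result of surgery on~$K$, let $C$ be the trace of the surgery, and let $\overline C$ be the same cobordism turned upside down and reoriented.
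The framing of $K$ and the direction of the interval determine a framing of $K\times\{0\}\subset Y\times[-1,1]$, and
\begin{equation}\label{eq:double}
(Y\times[-1,1])_{K\times\{0\}}\;\cong\;C\cup_{Y'}\overline C
\end{equation}
relative to the boundary.
Indeed, the level $Y\times\{0\}$ is replaced by~$Y'$, which meets the new copy of $D^2\times S^2$ in the product of $D^2$ with the equator, and the two hemispheres provide one $2$--handle on either side.

Now fix a torus~$T$.
For a primitive class $s\in H_1(T)$ let $D_s$ be the solid torus with boundary $T$ and meridian~$s$.
A class $s'$ with $s\cdot s'=\pm1$ frames the core of~$D_s$, and hence a copy of the core in $D_s\times S^1$.
Let $R(s,s')$ be the result of surgery on this loop.
Adding $s$ to $s'$ switches the framing of the loop.
So both framings arise in this way, and $R(s,s')$ does not change when an even multiple of $s$ is added to~$s'$.

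\begin{lemma}[cf.~\cite{Iwase,BS}]\label{l:exchange}
There is a diffeomorphism $R(s,s')\cong R(s',s)$ which is the identity on the boundary $T\times S^1$.
\end{lemma}

\begin{proof}
Surgery on the core of $D_s$ with framing $s'$ gives~$D_{s'}$.
Let $C$ be its trace.
By~\eqref{eq:double}, $R(s,s')$ is obtained by gluing $C$ and $\overline C$ cyclically, along $D_{s'}$ and along~$D_s$.
But $\overline C$ is the trace of the surgery on the core of $D_{s'}$ with framing~$s$, so $R(s',s)$ is the cyclic gluing of $\overline C$ and~$C$.
The resulting diffeomorphism restricts on $T\times S^1$ to a rotation of the circle, which is isotopic to the identity.
\end{proof}

\section{The cross-section number}\label{ch:invariant}

It is convenient to keep one summand $S$ in reserve.

\begin{definition}\label{D:c}
A closed $4$--manifold $V$ is \emph{almost standard} if $V\cs S\cong X_{m+1}$ for some $m\ge0$; in that case $\pi_1(V)\cong\Z$ and $b_2(V)=2m$.
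The \emph{cross-section number} $c(Y)$ is the least $m$ such that $Y$ is a cross-section of an almost standard manifold with $b_2=2m$.
\end{definition}

By construction,
\begin{equation}\label{eq:embeds}
Y\text{ embeds in }X_m\text{ for every }m\ge c(Y)+1 .
\end{equation}
Clearly $c(S^3)=0$ and $c(-Y)=c(Y)$.
Note that a cross-section $Y$ of a manifold $V$ with $\pi_1(V)\cong\Z$ is dual to a generator of $H^1(V)$.
Hence every loop in $Y$ is null-homotopic in~$V$, and a loop meeting $Y$ once transversely generates $\pi_1(V)$.

\subsection{Surgery and connected sums}

\begin{proposition}\label{p:surgery}
If $Y'$ is obtained by integral surgery on a knot in~$Y$, then $c(Y')\le c(Y)+1$.
In particular, $c$ is always finite.
\end{proposition}

\begin{proof}
Let $Y$ be a cross-section of an almost standard manifold~$V$, and let $K\subset Y$ be the knot.
By~\eqref{eq:double}, $Y'$ is a cross-section of~$V_K$.
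As $K$ is null-homotopic in~$V$, (S3) shows that $V_K\cs S\cong V\cs2S$, so $V_K$ is almost standard.
Finiteness follows from the Lickorish--Wallace theorem.
\end{proof}

\begin{proposition}\label{p:sum}
We have $c(Y\cs Y')\le c(Y)+c(Y')$ and $c(S^1\times S^2)=0$.
\end{proposition}

\begin{proof}
Let $Y\subset V$ and $Y'\subset V'$ be cross-sections of almost standard manifolds with $b_2(V)=2m$ and $b_2(V')=2m'$.
Choose loops $\alpha\subset V$ and $\alpha'\subset V'$ meeting them once and positively, and tubular neighbourhoods $S^1\times B^3$ which meet the cross-sections in $\{1\}\times B^3$.
Glue the two exteriors by the product of the identity of $S^1$ and a reflection of~$S^2$.
The resulting manifold $V''$ has $Y\cs Y'$ as a cross-section.

Form $V''\cs S$ by putting the new summand on the side of~$V$.
A diffeomorphism $V\cs S\cong X_{m+1}$ takes $\alpha$ to a generator of the fundamental group, which by (S2) is isotopic to $S^1\times\{\mathrm{pt}\}$.
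So the exterior of $\alpha$ in $V\cs S$ is $(S^1\times B^3)\cs(m+1)S$.
Every linear bundle automorphism of $S^1\times S^2$ extends over $S^1\times B^3$, and therefore
\[
V''\cs S\cong V'\cs(m+1)S\cong X_{m+m'+1}.
\]
For the last statement, tube $\{1\}\times S^3\subset S^1\times S^3$ to a copy of $S^1\times S^2$ lying in a small $4$--ball.
\end{proof}

\subsection{Multiples}
Unlike the invariants that obstruct separating embeddings, $c$ is bounded on the multiples of any given manifold.

\begin{proposition}\label{p:multiples}
Suppose that $P$ is obtained by integral surgery on a $k$--component link in~$S^3$.
Then $c(nP)\le k$ for all $n\in\Z$.
If $k=1$ and the framing is odd, then $nP$ embeds in~$X_1$.
\end{proposition}

\begin{proof}
We may assume that $n\ge1$.
Let $\psi$ be a rotation of $S^3$ of order~$n$, and place the link $L$ in a ball $B$ whose images under the powers of $\psi$ are disjoint.
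Surgery on the union of the $n$ images of $L$ gives~$nP$, and $\psi$ induces a diffeomorphism $\bar\psi$ of~$nP$.

The orbit of $B$ sweeps out a copy of $B\times(\R/n\Z)$ in $N(S^3,\psi)\cong S^1\times S^3$.
The mapping torus $N(nP,\bar\psi)$ is obtained from it by replacing, for each component of~$L$, a subset $D_s\times(\R/n\Z)$ by $D_{s'}\times(\R/n\Z)$, where $s$ is the meridian and $s'$ the framing.
Let $V$ be the result of surgery on $N(nP,\bar\psi)$ along the cores of the $k$ solid tori $D_{s'}\times\{\tfrac12\}$.
The fibre over $0$ is untouched, so $nP$ is a cross-section of~$V$.
By Lemma~\ref{l:exchange}, $V$ is also obtained from $S^1\times S^3$ by surgery on the $k$ components of~$L$, which are null-homotopic.
By (S3), $V$ is almost standard with $b_2(V)=2k$.

If $k=1$ and the framing is odd, then by~\eqref{eq:double} $V$ contains a class of odd square, so $V\cong X_1$.
\end{proof}

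\begin{proof}[Proof of Theorem~\ref{T:multiples}]
Propositions~\ref{p:sum} and~\ref{p:multiples} bound $c(Y\cs nP)$ independently of~$n$, and~\eqref{eq:embeds} applies.
The Poincar\'e sphere is obtained by $\pm1$--surgery on a trefoil.
\end{proof}

\section{Connected sums of lens spaces}\label{ch:lens}

This section contains the main construction.
Recall that a connected sum of lens spaces has cyclic first homology if and only if the orders of the summands are pairwise coprime.

\begin{theorem}\label{T:lens sums}
Let $M$ be a connected sum of lens spaces with $H_1(M)$ cyclic.
There are a diffeomorphism $\varphi$ of $M$ and a knot $\gamma\subset M$ such that surgery on $N(M,\varphi)$ along a copy of $\gamma$ in a fibre gives, for either framing, an almost standard manifold with $b_2=2$.
In particular, $c(M)\le1$.
\end{theorem}

The last assertion holds because the surgery leaves other fibres untouched.
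We first deduce the results stated in the introduction.

\begin{theorem}\label{T:knot in lens sum}
Every integral homology sphere $Y$ obtained by integral surgery on a knot $K$ in a connected sum $M$ of lens spaces embeds in~$X_2$.
\end{theorem}

\begin{proof}
The first homology of the trace of the surgery is a quotient of $H_1(Y)=0$, and it is also $H_1(M)/[K]$.
So $H_1(M)$ is cyclic, generated by~$[K]$.
Take $\varphi$ and $\gamma$ from Theorem~\ref{T:lens sums}, put $N=N(M,\varphi)$, and place $\gamma$ and $K$ in different fibres.
Let $V=N_\gamma$.
By~\eqref{eq:double}, $Y$ embeds in~$V_K$.

We claim that $V_K$ is not spin for at least one framing of~$\gamma$.
Otherwise there would be two spin structures on~$N$ that select the same framing of~$K$ and different framings of~$\gamma$.
By (S4) their difference would vanish on $K$ but not on~$\gamma$, although $[\gamma]$ is a multiple of~$[K]$.

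Use such a framing.
Since $K$ is null-homotopic in~$V$, Lemma~\ref{l:parity} gives $V_K\cong V\cs S\cong X_2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:main} and~\ref{T:general Seifert}]
Let $Y$ be Seifert fibred over a closed surface~$F$, with multiplicities $a_1,\dots,a_n$.
The standard surgery diagram of $Y$ is the diagram of a disc bundle over~$F$, with $h=2-\chi(F)$ one-handles and one $2$--handle attached along a knot~$K$, together with $n$ meridians of~$K$ carrying rational coefficients with numerators~$a_i$.
Erasing $K$ shows that $Y$ is obtained by integral surgery on a knot in
\[
L_1\cs\cdots\cs L_n\cs h(S^1\times S^2),
\]
where $L_i$ is a lens space of order~$a_i$.

If $Y$ is an integral homology sphere, then $h=0$ and Theorem~\ref{T:knot in lens sum} applies.
In general we group the lens spaces into $r$ connected sums with cyclic homology.
Theorem~\ref{T:lens sums} and Propositions~\ref{p:sum} and~\ref{p:surgery} give $c(Y)\le r+1$, and we conclude by~\eqref{eq:embeds}.
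\end{proof}

\subsection{The monodromy}
Let $L_1,\dots,L_n$ be lens spaces of pairwise coprime orders $p_1,\dots,p_n$.
Choose genus one Heegaard splittings
\[
L_i=H_i^-\cup\big(T_i\times[0,1]\big)\cup H_i^+ ,
\]
where $T_i=\R^2/\Z^2$ and the solid tori $H_i^-$ and $H_i^+$ are attached along $T_i\times\{0\}$ and $T_i\times\{1\}$.
For $1\le j\le n$ let $M_j=L_1\cs\cdots\cs L_j$, where $L_i$ is joined to $L_{i+1}$ by removing a ball from the interior of~$H_i^+$ and one from the interior of~$H_{i+1}^-$.
The summands are thus arranged in a row, and $T_i$ separates $L_1,\dots,L_{i-1}$ from $L_{i+1},\dots,L_j$.

Pick $v_i\in\Z^2=\pi_1(T_i)$ mapping to a generator of $\pi_1(L_i)$, and a smooth function $f\colon[0,1]\to[0,1]$ equal to $0$ near~$0$ and to $1$ near~$1$.
The \emph{Dehn twist} $\tau_i$ is the diffeomorphism given by
\[
\tau_i(z,u)=\big(z+f(u)v_i,\,u\big)\qquad\text{on }T_i\times[0,1]
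\]
and by the identity elsewhere.
We set
\[
\varphi_j=\tau_1\cdots\tau_{j-1}\colon M_j\to M_j
\qquad\text{and}\qquad N_j=N(M_j,\varphi_j).
\]
We could equally well have included~$\tau_j$, because
\begin{equation}\label{eq:last twist}
\tau_j\text{ is isotopic to the identity on }M_j .
\end{equation}
Indeed, no ball has been removed from $H_j^+$, so the translations of $T_j$ extend over~$H_j^+$.
An isotopy is given at time~$t$ by $(z,u)\mapsto(z+tf(u)v_j,u)$ on $T_j\times[0,1]$ and by the translation through $tv_j$ on~$H_j^+$.

Choose a base point in $H_1^-$, and an arc starting there which runs along the row and crosses each $T_i\times[0,1]$ in one segment $\{z\}\times[0,1]$.
Using this arc we obtain
\[
\pi_1(M_j)=\langle x_1,\dots,x_j\mid x_1^{p_1},\dots,x_j^{p_j}\rangle,
\]
where $x_i$ is the class of~$v_i$.
The twist $\tau_i$ inserts the loop $v_i$ in the arc at the place where it crosses~$T_i$.
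It therefore induces the automorphism
\begin{equation}\label{eq:sigma}
\sigma_i(x_k)=
\begin{cases}
x_k & \text{if }k\le i,\\
x_ix_kx_i^{-1} & \text{if }k>i .
\end{cases}
\end{equation}
Let $\gamma_j\subset M_j$ be a knot representing $x_1x_2\cdots x_j$, and let $V_j=(N_j)_{\gamma_j}$ for some framing.
To start the induction we put $M_0=S^3$ and $N_0=S^1\times S^3$, let $\gamma_0$ be an unknot, and regard $M_1$ as $M_0\cs L_1$.
By (S3), $V_0$ is almost standard with $b_2=2$.

\begin{proposition}\label{p:group}
The normal closure of $\gamma_j$ in $\pi_1(N_j)=\pi_1(M_j)\rtimes\Z$ is $\pi_1(M_j)$.
Hence $\pi_1(V_j)\cong\Z$, and every loop in a fibre is null-homotopic in~$V_j$.
\end{proposition}

\begin{proof}
We may assume that $j\ge1$.
The normal closure is a normal subgroup of $\pi_1(M_j)$ invariant under $(\varphi_j)_*=\sigma_1\cdots\sigma_{j-1}$.
Let $Q$ be the corresponding quotient of $\pi_1(M_j)$.

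The automorphisms $\sigma_i$ commute, since the twists have disjoint supports, and $\sigma_i^{p_i}$ is the identity by~\eqref{eq:sigma}.
As the $p_i$ are pairwise coprime, the Chinese remainder theorem shows that \emph{each $\sigma_i$ with $i<j$ is a power of $(\varphi_j)_*$}.
So $\sigma_i(\gamma_j)$ is trivial in~$Q$.
Writing $y_i=x_{i+1}\cdots x_j$, we have
\[
\gamma_j=(x_1\cdots x_i)\,y_i
\qquad\text{and}\qquad
\sigma_i(\gamma_j)=(x_1\cdots x_i)\,x_iy_ix_i^{-1}.
\]
It follows that $x_i$ commutes with $y_i$ in~$Q$ for $1\le i<j$.

We show by descending induction on $i$ that, in~$Q$, the order of $y_i$ divides $p_{i+1}\cdots p_j$ and the elements $x_{i+1},\dots,x_j$ are powers of~$y_i$.
This is clear for $y_{j-1}=x_j$.
If it holds for some $i\ge1$, then $y_{i-1}=x_iy_i$ is a product of commuting elements of coprime orders.
So its order divides $p_i\cdots p_j$, and both $x_i$ and $y_i$ are powers of it.
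This completes the induction.

For $i=0$ we find that $Q$ is generated by $y_0=\gamma_j$, which is trivial in~$Q$.
The last assertions follow from (S1).
\end{proof}

\subsection{The proof of Theorem~\ref{T:lens sums}}
It remains to identify~$V_j$ after one stabilisation.

\begin{proposition}\label{p:step}
Let $j\ge1$.
For each framing of $\gamma_j$ there is a framing of $\gamma_{j-1}$ such that $V_j\cs S\cong V_{j-1}\cs S$.
\end{proposition}

\begin{proof}
We use the spare summand to cut the last lens space loose, reduce that lens space to~$S^3$, and then recover the summand.

Since $\varphi_j$ is the identity on~$H_j^+$, the mapping torus $N_j$ contains $H_j^+\times S^1$.
Let $K$ be the core of $H_j^+$, placed in a fibre not containing~$\gamma_j$.
By Proposition~\ref{p:group} it is null-homotopic in~$V_j$.
By (S3) we can frame it so that
\[
V_j\cs S\cong(V_j)_K=\big((N_j)_K\big)_{\gamma_j}.
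\]
We may assume that $\gamma_{j-1}$ misses the ball along which $L_j$ is attached to~$M_{j-1}$, and so view it as a knot in $M_j\setminus H_j^+$.
The knot $K$ generates $\pi_1(L_j)$, so $x_j$ is trivial in $\pi_1((N_j)_K)$.
Hence $\gamma_j$ and $\gamma_{j-1}$ are homotopic in $(N_j)_K$, and (S2) gives
\begin{equation}\label{eq:first}
V_j\cs S\cong\big((N_j)_K\big)_{\gamma_{j-1}}
\end{equation}
for some framing of~$\gamma_{j-1}$.
The second surgery now takes place outside $H_j^+\times S^1$.

Next we change the solid torus $H_j^+$.
We use the notation of Lemma~\ref{l:exchange} with $T=\partial H_j^+$, and let $\ell\in H_1(T)$ be the class of the meridian of~$H_j^-$.
The surgery on $K$ has replaced $H_j^+\times S^1$ by some $R(s,s')$ with $|s\cdot\ell|=p_j$.
Consider any $R(s,s')$ with $p=|s\cdot\ell|>1$.
Since $s,s'$ is a basis of $H_1(T)$ and $\ell$ is primitive, $s'\cdot\ell$ is coprime to~$p$.
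After adding an even multiple of $s$ to~$s'$, which does not change $R(s,s')$, we can therefore assume that
\[
0<|s'\cdot\ell|<p .
\]
By Lemma~\ref{l:exchange} we may then replace $R(s,s')$ by $R(s',s)$ without changing anything outside it.
After finitely many such steps we arrive at some $R(s_*,s_*')$ with $|s_*\cdot\ell|=1$.

Replacing $H_j^+$ by $D_{s_*}$ turns $L_j$ into~$S^3$, and so turns $M_j$ into $M_{j-1}\cs S^3=M_{j-1}$.
The twists $\tau_1,\dots,\tau_{j-1}$ are not affected.
Thus~\eqref{eq:first} shows that $V_j\cs S$ is obtained from $N(M_{j-1},\tau_1\cdots\tau_{j-1})$ by surgery on $\gamma_{j-1}$ and on the core $K_*$ of~$D_{s_*}$.
The loop $K_*$ lies in a ball disjoint from~$\gamma_{j-1}$.
By~\eqref{eq:last twist} this mapping torus is diffeomorphic to $N_{j-1}$, by a map which is the identity on the fibre containing~$\gamma_{j-1}$.
(If $j=1$ there are no twists, and the mapping torus is~$N_0$.)

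We have shown that $V_j\cs S$ is obtained from $V_{j-1}$ by surgery on a null-homotopic loop.
It is not spin, and $\pi_1(V_{j-1})\cong\Z$.
Lemma~\ref{l:parity} therefore gives $V_j\cs S\cong V_{j-1}\cs S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lens sums}]
Write $M=M_n$, and take $\varphi=\varphi_n$ and $\gamma=\gamma_n$.
For either framing of~$\gamma$, Proposition~\ref{p:step} gives $V_n\cs S\cong V_0\cs S\cong X_2$.
\end{proof}

\section{Obstructions}\label{ch:obstructions}

We now prove Theorem~\ref{T:obstructions}.

\subsection{Correction terms}
Let $W$ be a negative semidefinite cobordism from an integral homology sphere $Y$ to an integral homology sphere~$Y'$.
For every spin$^c$ structure $\mathfrak s$ on $W$, the Ozsv\'ath--Szab\'o correction terms satisfy
\[
c_1^2(\mathfrak s)+b_2^-(W)\le4d(Y')-4d(Y);
\]
see~\cite[Section~9]{OS}, or~\cite[Theorem~4.1]{BG} for this formulation.
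By Elkies' theorem~\cite{Elkies} the left-hand side is non-negative for some~$\mathfrak s$, so that $d(Y)\le d(Y')$.
The following consequence is in the spirit of~\cite{LR}.

\begin{proposition}\label{p:definite}
Let $X$ be a closed $4$--manifold with $b_1(X)\le1$ and $b_2^+(X)=0$.
Then $|d|$ takes at most one non-zero value on the integral homology spheres embedded in~$X$.
\end{proposition}

\begin{proof}
If $Y$ separates $X$, then both $Y$ and $-Y$ have negative semidefinite fillings.
So $d(Y)\ge0$ and $-d(Y)=d(-Y)\ge0$.

Suppose that $Y$ and $Y'$ are both cross-sections.
Then $H^1(X)\cong\Z$, and we can orient them so that they are dual to the same generator.
The associated infinite cyclic cover is a union of copies of the manifold obtained by cutting $X$ along~$Y$.
These are negative semidefinite and are glued along homology spheres, so every compact codimension zero submanifold of the cover is negative semidefinite.
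Both $Y$ and $Y'$ lift to hypersurfaces separating the two ends.
Translating a lift of $Y'$ far in either direction produces negative semidefinite cobordisms from $Y$ to $Y'$ and from $Y'$ to~$Y$.
Hence $d(Y)=d(Y')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:obstructions}(i)]
The result of $+1$--surgery on the torus knot $T_{2,2g+1}$ is a Seifert fibred homology sphere~\cite{Moser}, and its correction term is $-2\lceil g/2\rceil$ by~\cite[Corollary~1.5]{OSalt}.
Apply Proposition~\ref{p:definite} to $X$ and to~$-X$.
\end{proof}

\subsection{Signatures}
A class $\chi\in H^1(Y;\F)$ determines a flat real line bundle, and hence an Atiyah--Patodi--Singer invariant $\rho(Y,\chi)$.
If $W$ is a compact $4$--manifold, possibly disconnected, and $\chi\in H^1(W;\F)$, then the sum of the invariants of the boundary components is the difference between the ordinary and the twisted signature of~$W$ \cite[Theorem~2.4]{APS}.
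By the universal coefficient theorem, both the ordinary and the twisted second Betti numbers are at most $\dim H_2(W;\F)$.
Therefore
\begin{equation}\label{eq:rho bound}
|\rho(\partial W,\chi)|\le2\dim H_2(W;\F).
\end{equation}
The invariant vanishes for $\chi=0$ and is additive under connected sums.
With a suitable sign convention it equals $m-1$ for the non-zero class on the $2m$--surgery on the unknot, $m\ge1$ \cite[Lemma~3.1]{CG}.

\begin{proof}[Proof of Theorem~\ref{T:obstructions}(ii)]
All homology groups in this proof have coefficients in~$\F$.
Suppose that $b=\dim H_2(X)<n$, and put $m_i=1+2^i(8n+8)$ for $0\le i\le n$.
Let $Y$ be the surgery on a $0$--framed unknot $K$ and $n+1$ meridians $U_0,\dots,U_n$ of $K$ with framings~$2m_i$.
This is a Seifert fibred rational homology sphere with $n+1$ singular fibres.
We show that it does not embed in~$X$.

From the linking matrix we see that every $\chi\in H^1(Y)$ vanishes on the meridian of~$K$.
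Let $I(\chi)$ be the set of those $i$ for which $\chi$ is non-zero on the meridian of~$U_i$.
Then $\chi\mapsto I(\chi)$ is a bijection onto the subsets of $\{0,\dots,n\}$ of even size, so $\dim H^1(Y)=n$.
Let $M$ be the surgery on the $U_i$ alone, and let $C$ be the trace of the surgery on $K$, from $M$ to~$Y$.
Every $\chi$ extends over~$C$, and $\dim H_2(C)\le n+2$.
By~\eqref{eq:rho bound},
\begin{equation}\label{eq:rho Y}
\Big|\rho(Y,\chi)-\sum_{i\in I(\chi)}(m_i-1)\Big|\le2(n+2).
\end{equation}

Assume that $Y\subset X$, and let $W$ be the result of cutting $X$ along~$Y$; it may have two components.
Let $\iota_\pm\colon Y\to W$ be the two boundary inclusions.
The Mayer--Vietoris sequence gives exact sequences
\[
H_2(Y)\longrightarrow H_2(W)\longrightarrow H_2(X),
\qquad
H^1(W)\xrightarrow{\ \iota_+^*-\iota_-^*\ }H^1(Y)\longrightarrow H^2(X).
\]
The first shows that $\dim H_2(W)\le n+b$.
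Since $n>b$, the second provides a class in $H^1(W)$ whose restrictions $\chi_+$ and $\chi_-$ to $Y$ are different.
Combining \eqref{eq:rho bound} and~\eqref{eq:rho Y} we obtain
\[
\Big|\sum_{i\in I(\chi_+)}(m_i-1)-\sum_{i\in I(\chi_-)}(m_i-1)\Big|
\le2(n+b)+4(n+2)<8n+8 .
\]
But $I(\chi_+)\ne I(\chi_-)$, so the left-hand side is a non-zero multiple of $8n+8$.
This is a contradiction.
\end{proof}

\section{Applications and questions}\label{ch:applications}

\subsection{Punctured embeddings}
The circle factor is not needed if we remove a ball from the $3$--manifold.

\begin{corollary}\label{c:punctured}
Let $Y$ be a Seifert fibred integral homology sphere.
Then the complement $Y^\circ$ of an open ball in~$Y$ embeds in $2\CP\cs2\CPbar$, and so does $Y\cs(-Y)$.
\end{corollary}

\begin{proof}
The embedding constructed in Theorem~\ref{T:knot in lens sum} exhibits $Y$ as a cross-section of~$X_2$.
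A loop meeting $Y$ once is isotopic to $S^1\times\{\mathrm{pt}\}$, so surgery on it gives~$2S$, which contains~$Y^\circ$.
The boundary of a collar $Y^\circ\times[0,1]$ is $Y\cs(-Y)$.
\end{proof}

\subsection{Plumbed homology spheres}
A \emph{node} of a tree is a vertex of valence at least three.

\begin{corollary}\label{c:plumbed}
Let $Y$ be an integral homology sphere which bounds a plumbing of spheres along a tree with $k\ge1$ nodes.
Then $Y$ embeds in~$X_{3k}$, regardless of the weights and of the valences of the nodes.
\end{corollary}

\begin{proof}
Deleting the nodes leaves a union of linear chains.
Each chain describes $S^3$, $S^1\times S^2$ or a lens space, and $Y$ is obtained from their connected sum $M$ by $k$ integral surgeries.
At most $k-1$ chains join two nodes, and each of these has $c\le1$.
We call the other chains legs.

Fix a node.
Then $Y$ is obtained by one surgery from the connected sum of all the branches at that node, so this sum has cyclic first homology.
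The same is then true of the sum of the legs at that node, which has $c\le1$ by Theorem~\ref{T:lens sums} or Proposition~\ref{p:sum}.
Altogether $c(M)\le2k-1$ and $c(Y)\le3k-1$.
\end{proof}

\subsection{Open problems}
By Theorems~\ref{T:main} and~\ref{T:obstructions}, the least second Betti number of a closed $4$--manifold with $b_1\le1$ containing all Seifert fibred homology spheres lies between $2$ and~$4$.
The manifolds $V_j$ of Section~\ref{ch:lens} have $b_2=2$, but we have only identified them after a stabilisation.

\begin{question}
Does every Seifert fibred integral homology sphere embed in~$X_1$?
\end{question}

The proof of Proposition~\ref{p:group} depends on torsion.
The twists act with finite and coprime orders, so the powers of a single monodromy control them independently.
For a connected sum of distinct aspherical manifolds this argument is not available, and we have no substitute for it.

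\begin{question}
Is the cross-section number bounded on the set of all integral homology spheres?
Is it bounded on connected sums of $\pm1$--surgeries on knots in~$S^3$?
\end{question}

A positive answer to the first part would give one closed $4$--manifold containing every integral homology sphere.
A negative answer would need an obstruction that stays bounded on all Seifert fibred homology spheres and on the multiples of each fixed manifold.
In particular, it could not be an additive invariant such as the correction term.

\end{document}
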